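# The exact range of the uniform witness conjecture, and the size of its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family $\mathcal F\subseteq\binom{[n]}{d+1}$ is an $s$-witness family if every member has a missing trace of size $s$. Chao, Xu and Zakharov proved that $|\mathcal F|\le\binom{n-1}{d}$ when $2s\le d$ and $n$ is large, and Xu showed that this bound fails when $d+2\le 2s\le 2d-2$. We prove the bound for large $n$ in the remaining case $2s=d+1$ and describe all extremal families. We also show that for $d+4\le 2s\le 2d-2$ the maximum size is $\binom{n-1}{d}+\Theta(n^{d-2})$. The largest excess previously known had order $n^{2s-d-2}$.

## 1. Introduction

Let $0\le s\le d$ and $\mathcal F\subseteq\binom{[n]}{d+1}$. A *witness* for $F\in\mathcal F$ is a set $B\subseteq F$ such that $F\cap F'\ne B$ for all $F'\in\mathcal F$. We call $\mathcal F$ an *$s$-witness family* if every member has a witness of size $s$. Write $W_{d,s}(n)$ for the maximum size of such a family. A star shows that $W_{d,s}(n)\ge\binom{n-1}{d}$. The *uniform witness conjecture* of Chao, Xu, Yip and Zhang [2] asserts that equality holds for $n\ge 2d+2$.

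Throughout, implied constants depend only on $d$. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.

### Previous results

The case $s=0$ is the Erdős–Ko–Rado theorem [4]. The conjecture was proved in [2] for $s=d$, and for $s=1$ with $n$ large.

Chao, Xu and Zakharov [3] proved it for $2s\le d$ and large $n$, with stars as the only extremal families. Their proof approximates $\mathcal F$ by a star. They also constructed non-star families of size $\binom{n-1}{d}$ for $d/2<s\le d-1$, which obstruct that method.

Xu [6] then disproved the conjecture for $d+2\le 2s\le 2d-2$ by showing that
$$W_{d,s}(n)\ge\binom{n-1}{d}+\binom{n-2(d+1-s)-2}{2s-d-2}.\tag{1}$$
He asked two questions.

1. Can $W_{2s-1,s}(n)>\binom{n-1}{2s-1}$ hold for some fixed $s\ge2$ and infinitely many $n$?
2. Is the order $n^{2s-d-2}$ of the excess in (1) optimal?

For $d/2<s<d$, the best known upper bound comes from a theorem of Yang and Yu [7]: every $\mathcal F\subseteq\binom{[n]}{d+1}$ of VC-dimension at most $d$ has size at most $\binom{n-1}{d}+O(n^{d-2})$. A shattered $(d+1)$-set would be a member without a witness, so
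$$W_{d,s}(n)\le\binom{n-1}{d}+O(n^{d-2}).\tag{2}$$

### New results

Our first theorem extends the bound of [3] to $2s=d+1$, which answers the first question in the negative. It also sharpens the uniqueness statement of [3].

**Theorem 1.** For every $d\ge2$ there are $n_0$ and $\varepsilon>0$ with the following property. Let $n\ge n_0$ and $1\le s\le (d+1)/2$, and let $\mathcal F\subseteq\binom{[n]}{d+1}$ be an $s$-witness family. Then
$$|\mathcal F|\le\binom{n-1}{d}.$$
If moreover $2s\le d$ and $\mathcal F$ is not contained in a star, then $|\mathcal F|\le\binom{n-1}{d}-\varepsilon n^{d-s}$. The order $n^{d-s}$ is best possible.

For $2s=d+1$ there are many extremal families, and Theorem 7 describes all of them. Combining Theorem 1 with [2, 4, 6] decides the conjecture for large $n$ at every pair $(d,s)$.

**Corollary 2.** Fix $0\le s\le d$. Then $W_{d,s}(n)=\binom{n-1}{d}$ for all sufficiently large $n$ if and only if $2s\le d+1$ or $s=d$.

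The next theorem answers the second question in the negative whenever $2s\ge d+3$.

**Theorem 3.** Let $s\le d-1$ and $n\ge 2d+2$. Then
$$W_{d,s}(n)-\binom{n-1}{d}\ \ge\
\begin{cases}
\left\lfloor\dfrac{n-4}{d-2}\right\rfloor^{d-2}&\text{if }2s\ge d+4,\\[3mm]
\dbinom{d-3}{s-2}\left\lfloor\dfrac{n-d}{s-2}\right\rfloor^{s-2}&\text{if }2s=d+3,\\[3mm]
\dbinom{d-2}{s-1}^{2}&\text{if }2s=d+2.
\end{cases}$$
Consequently, by (2),
$$W_{d,s}(n)=\binom{n-1}{d}+\Theta(n^{d-2})\qquad\text{for } d+4\le 2s\le 2d-2 .$$

In these three cases, the excess in (1) is $O(n^{d-4})$, linear in $n$, and equal to $1$, respectively.

For each $d$, the order of the excess is now known for every $s$ except $s=\lceil d/2\rceil+1$ when $d\ge4$. For that value we prove only lower bounds. Apart from the use of (2) in the last assertion of Theorem 3, the proofs of our theorems do not rely on the results above.

## 2. Proof of Theorem 1

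Put $t=d+1-s$, so that $t\ge s$ and $t\ge2$. Let $n$ be large. We may assume that
$$|\mathcal F|\ge\binom{n-1}{d}-n^{d-1},\tag{3}$$
since otherwise both bounds hold with any $\varepsilon\le1$. Fix a witness $B_F$ of size $s$ for each $F\in\mathcal F$.

### 2.1. Centred sets

An $s$-set $B$ is *centred* if some $x\notin B$ lies in every member of $\mathcal F$ that contains $B$. For each centred $B$, fix one such point $c(B)$ and call it the *centre* of $B$.

A member $F$ is *regular* if $B_F$ is centred, and *irregular* otherwise. For regular $F$ put
$$\varphi(F)=F-c(B_F).$$
A $d$-set is *uncovered* if it lies in no member of $\mathcal F$. We use two observations, both taken from the injection lemma of [3].

**(O1)** If $F$ is regular, then $F$ is the only member containing $\varphi(F)$. Indeed, such a member contains $B_F$ and hence $c(B_F)$. In particular, $\varphi$ is injective.

**(O2)** If $B,B'$ are centred and $c(B)\ne c(B')$, then every $d$-set that contains $B\cup B'$ and avoids both centres is uncovered. Indeed, a member containing it would have at least $d+2$ points.

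**Lemma 4.** If an $s$-set $B$ is not centred, then $B=B_F$ for at most $t^2n^{t-2}$ members $F$.

*Proof.* Since $B$ is not centred, there is a member $F_0\supseteq B$, and for each $y\in F_0\setminus B$ there is a member $F_y\supseteq B$ with $y\notin F_y$. If $B_F=B$, then $F$ contains some $y\in F_0\setminus B$. It then also contains some $z\in F_y\setminus B$, and $z\neq y$. There are at most $t^2$ choices for $(y,z)$ and at most $n^{t-2}$ choices for the rest of $F$. ∎

When $2s=d+1$, the family need not be close to a star. We only need the following weaker fact.

**Lemma 5.** Some point is the centre of $\Omega(n^s)$ centred sets.

*Proof.* By Lemma 4 there are $O(n^{s+t-2})=O(n^{d-1})$ irregular members. By (3) there are therefore at least $\binom nd-O(n^{d-1})$ regular members. By (O1), only $O(n^{d-1})$ sets of size $d$ are uncovered. A centred set lies in at most $n^{t-1}$ members, so the family $\mathcal B$ of centred sets has size $\Omega(n^s)$.

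*Case $2s\le d$.* Count the pairs $(B,B')\in\mathcal B^2$ with $c(B)\ne c(B')$. Only $O(n^{2s-1})$ of them satisfy $B\cap B'\neq\varnothing$, $c(B)\in B'$ or $c(B')\in B$. By (O2), each other pair yields $\binom{n-2s-2}{d-2s}$ uncovered sets, and each $d$-set arises from $O(1)$ pairs. So there are $O(n^{2s-1})$ pairs with different centres in total.

Hence $\Omega(n^{2s})$ pairs have equal centres, and some $B$ shares its centre with $\Omega(n^s)$ sets.

*Case $2s=d+1$.* Here $s\ge2$. Count the triples $(v,B,B')$ with $B,B'\in\mathcal B$, $v\in B\cap B'$ and $c(B)\ne c(B')$.

Only $O(n^{2s-2})$ triples satisfy $|B\cap B'|\ge2$, $c(B)\in B'$ or $c(B')\in B$. Indeed, once the appropriate one of the two sets is chosen, the other contains two points of a specified $(s+1)$-set. For every other triple, $B\cup B'$ is an uncovered $d$-set by (O2). Since $d-1=2s-2$, there are $O(n^{2s-2})$ triples in total.

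For $v\in[n]$, let $\gamma(v)$ be a most frequent centre among the sets of $\mathcal B$ containing $v$, chosen arbitrarily if there are no such sets. Let $e(v)$ be the number of these sets whose centre is not $\gamma(v)$. For each $B\in\mathcal B$ containing $v$, at least $e(v)$ sets $B'\in\mathcal B$ contain $v$ and have $c(B')\ne c(B)$. Thus $\sum_v e(v)^2=O(n^{2s-2})$, and Cauchy–Schwarz gives
$$\sum_v e(v)=O(n^{s-1/2}).$$

Put $V_x=\gamma^{-1}(x)$, and let $m_x$ be the number of $B\in\mathcal B$ with $c(B)=x$ and $B\subseteq V_x$. Then $\sum_x m_x\ge|\mathcal B|-\sum_v e(v)=\Omega(n^s)$. Let $m=\max_x m_x$. Since $m_x\le|V_x|^s$,
$$\sum_x m_x\le m^{1-1/s}\sum_x|V_x|=m^{1-1/s}\,n .$$
As $s\ge 2$, it follows that $m=\Omega(n^s)$. ∎

### 2.2. An exact count

Fix a point $a$ given by Lemma 5, and let $\mathcal A$ be the family of centred sets with centre $a$. Then $|\mathcal A|\ge\delta n^s$ for some $\delta=\delta(d)>0$. Let
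$$\mathcal M=\left\{E\in\binom{[n]-a}{d}: E+a\notin\mathcal F\right\}.$$

By (O1), $\varphi$ maps the regular members avoiding $a$ injectively into $\mathcal M$. Let $\mathcal U$ consist of the sets of $\mathcal M$ that are not obtained in this way. Every uncovered $d$-set avoiding $a$ belongs to $\mathcal U$. Let $\mathcal N$ be the family of irregular members avoiding $a$.

Exactly $\binom{n-1}{d}-|\mathcal M|$ members contain $a$, and exactly $|\mathcal M|-|\mathcal U|+|\mathcal N|$ members avoid it. Hence
$$|\mathcal F|=\binom{n-1}{d}+|\mathcal N|-|\mathcal U|.\tag{4}$$
We will show that $|\mathcal N|=O(|\mathcal U|/n)$.

If $2s\le d$, put $X=[n]-a$. If $2s=d+1$, let $X$ be the set of points lying in at least $\frac\delta2n^{s-1}$ sets of $\mathcal A$. In the latter case, summing degrees gives $\delta n^s\le|X|n^{s-1}+\frac\delta2n^s$. So in both cases $a\notin X$ and $|X|=\Omega(n)$. Define
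$$\mathcal T=\{T\text{ centred}: T\cap X\ne\varnothing,\ a\notin T+c(T)\},\qquad \mathcal R=\{B_F:F\in\mathcal N\}.$$

**Lemma 6.** We have $|\mathcal T|\,n^{t-1}=O(|\mathcal U|)$ and $|\mathcal R|\,n^{t-1}=O(|\mathcal U|)$.

*Proof.* A $d$-set has $O(1)$ subsets. For the first bound it therefore suffices to show that each $T\in\mathcal T$ lies in $\Omega(n^{t-1})$ sets of $\mathcal U$.

Suppose that $2s\le d$. Then $\Omega(n^s)$ sets $A\in\mathcal A$ are disjoint from $T+c(T)$. Extend $T\cup A$ to a $d$-set avoiding $a$ and $c(T)$. By (O2) the result lies in $\mathcal U$. This gives $\Omega(n^s\cdot n^{d-2s})=\Omega(n^{t-1})$ distinct sets.

Suppose that $2s=d+1$, so $t=s$. Choose $v\in T\cap X$. At least $\frac\delta2n^{s-1}$ sets $A\in\mathcal A$ contain $v$, and at most $sn^{s-2}$ of them contain another point of $T+c(T)$. For each remaining $A$, the union $T\cup A$ has size $2s-1=d$ and avoids $a$ and $c(T)$. These unions are distinct, and they lie in $\mathcal U$ by (O2). This proves the first bound.

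For the second bound, take $B\in\mathcal R$ and fix $F\in\mathcal N$ with $B_F=B$. There are $\Omega(n^{t-1})$ sets $D\in\binom{X\setminus F}{t-1}$. For each of them put $E=B\cup D$. Then $(E+a)\cap F=B$, so $E\in\mathcal M$.

We claim that $E$ either lies in $\mathcal U$ or contains a set of $\mathcal T$. If $E\notin\mathcal U$, then $E=\varphi(F')$ for a regular member $F'$ avoiding $a$. The set $T=B_{F'}$ is centred and contained in $E$, and $T+c(T)\subseteq F'$ avoids $a$. Since $B$ is not centred, $T\ne B$. Hence $T$ meets $D\subseteq X$, and so $T\in\mathcal T$.

At most $|\mathcal T|n^{t-1}$ sets of size $d$ contain a set of $\mathcal T$, and each $E$ arises from $O(1)$ pairs $(B,D)$. Therefore
$$|\mathcal R|\,n^{t-1}=O\big(|\mathcal U|+|\mathcal T|n^{t-1}\big)=O(|\mathcal U|).\qquad∎$$

### 2.3. Completing the proof

Lemmas 4 and 6 give $|\mathcal N|\le t^2n^{t-2}|\mathcal R|=O(|\mathcal U|/n)$. For large $n$, (4) now yields
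$$|\mathcal N|\le\tfrac12|\mathcal U|\qquad\text{and}\qquad|\mathcal F|\le\binom{n-1}{d}-\tfrac12|\mathcal U|.\tag{5}$$
This proves the first bound of Theorem 1.

Suppose that $2s\le d$ and that $\mathcal F$ is not contained in a star. Some member $F$ avoids $a$, and then $B_F\in\mathcal T\cup\mathcal R$. Lemma 6 gives $|\mathcal U|=\Omega(n^{d-s})$, so (5) gives the second bound.

For sharpness, start with the star at $a$, and choose a $(d+1)$-set $F_0\not\ni a$ and an $s$-set $B\subseteq F_0$. Add $F_0$, and delete the $\binom{n-d-2}{d-s}$ members of the star that meet $F_0$ exactly in $B$. Then $B$ is a witness for $F_0$. For a remaining member $E+a$, any $s$-subset of $E$ other than $E\cap F_0$ is a witness, and one exists because $1\le s<d$. For large $n$ this family is not contained in a star. ∎

## 3. The extremal families for $d=2s-1$

Let $s\ge2$ and $d=2s-1$. A *pattern* $(a,\mathcal S,c)$ consists of:

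- a point $a\in[n]$;
- a possibly empty family $\mathcal S\subseteq\binom{[n]-a}{s}$, with *support* $Y=\bigcup\mathcal S$;
- a map $c:\mathcal S\to[n]\setminus(Y+a)$ such that $c(B)=c(B')$ whenever $B\cap B'\ne\varnothing$.

Write $\widehat B=B+c(B)$. Call a $d$-set $E\subseteq[n]-a$ *open* if some $B\in\mathcal S$ satisfies $B\subseteq E$ and $c(B)\notin E$, and *closed* otherwise. Any two $s$-subsets of $E$ intersect, so for open $E$ the point $c(E):=c(B)$ is well defined. Put
$$\mathcal F(a,\mathcal S,c)=\{E+a:E\text{ closed}\}\cup\{E+c(E):E\text{ open}\}.$$
The pattern is *admissible* if every closed $E$ has an $(s-1)$-subset $Z$ that meets every $\widehat B$ meeting $E$.

For example, $\mathcal S=\varnothing$ gives a star. Taking $\mathcal S=\binom Ys$ and $c$ constantly equal to $b$ gives a *majority family*, which is the two-star construction of [3]. This pattern is admissible, because a closed set either contains $b$ or has at most $s-1$ points in $Y$.

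**Theorem 7.** Let $s\ge2$ and $d=2s-1$, and let $n$ be sufficiently large. The $s$-witness families of size $\binom{n-1}{d}$ are exactly the families $\mathcal F(a,\mathcal S,c)$ of admissible patterns. Each of them is a majority family or arises from an admissible pattern whose support has fewer than $6s^2$ points.

*Proof.* **Admissible patterns give extremal families.** Suppose that a $2s$-set contains $\widehat B$ and $B'$, where $B,B'\in\mathcal S$. Since $c(B)\notin Y$, the sets $B$ and $B'$ intersect, and so $c(B)=c(B')$.

This has two consequences. First, the map $E\mapsto E+c(E)$ on open sets is injective, so the family has size $\binom{n-1}{d}$. Second, every member avoiding $a$ and containing $B\in\mathcal S$ also contains $c(B)$. The same holds for members containing $a$, by the definition of a closed set. Thus $B$ is a witness for every member containing $\widehat B$, which covers all members avoiding $a$.

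For closed $E$, take $Z$ as in the definition of admissibility. We claim that the $s$-set $E\setminus Z$ is a witness for $E+a$. A member $F'$ with this trace avoids $a$, so it contains some $\widehat B$. Since $|F'\setminus E|=s<|\widehat B|$, the set $\widehat B$ meets $E$. It therefore meets $Z$, a contradiction.

**Every extremal family comes from a pattern.** Let $|\mathcal F|=\binom{n-1}{d}$ and use the notation of Section 2. By (5) and Lemma 6,
$$\mathcal U=\mathcal N=\mathcal T=\varnothing.$$
Let $\mathcal S=\{B_F:F\in\mathcal F,\ a\notin F\}$ and $Y=\bigcup\mathcal S$, and let $c$ be the centre map. Every $B\in\mathcal S$ is centred and satisfies $a\notin\widehat B$. Since $\mathcal T=\varnothing$, we have $X\cap Y=\varnothing$.

We claim that
$$\text{if }B\in\mathcal S,\ \ \widehat B\subseteq F\subseteq[n]-a\ \text{ and }\ |F|=2s,\ \text{ then }F\in\mathcal F\text{ and }\varphi(F)=F-c(B).\tag{6}$$
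Indeed, the only possible member containing $F-c(B)$ is $F$. So $F-c(B)\in\mathcal M$. As $\mathcal U=\varnothing$, this set is the image under $\varphi$ of a member, which must be $F$.

Suppose that $c(B)\in B'$ for some $B,B'\in\mathcal S$. Extend $B\cup B'$ to a $2s$-set $F$ avoiding $a$. It contains $\widehat B$, so it is a member by (6), and hence it also contains $\widehat{B'}$. Applying (6) to both sets gives $c(B)=c(B')\notin B'$, a contradiction. So all centres lie outside $Y$.

If two intersecting sets of $\mathcal S$ had different centres, (O2) would now give an uncovered $d$-set avoiding $a$, contrary to $\mathcal U=\varnothing$. So $(a,\mathcal S,c)$ is a pattern.

Every open set lies in $\mathcal M$. Conversely, every set of $\mathcal M$ is $\varphi(F)$ for a member $F$ avoiding $a$, and so is open. Hence $\mathcal F=\mathcal F(a,\mathcal S,c)$.

**This pattern is admissible.** Let $E$ be closed, and let $K$ be a witness of size $s$ for $E+a$. Suppose that $a\in K$, and choose an $s$-set $D\subseteq X\setminus E$. The set $(K-a)\cup D$ has at most $s-1$ points in $Y$, so it is closed. Then $K\cup D$ is a member with trace $K$ on $E+a$, a contradiction.

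So $K\subseteq E$, and we put $Z=E\setminus K$. Suppose that some $\widehat B$ meets $E$ but not $Z$. Then $|K\cup\widehat B|\le2s$. Extend $K\cup\widehat B$ to a $2s$-set using points outside $E+a$. By (6) this is a member, and its trace on $E+a$ is $K$, again a contradiction.

**Large support gives a majority family.** Call an $s$-set $T\subseteq Y$ *separated* if for each $y\in T$ some $B\in\mathcal S$ has $B\cap T=\{y\}$.

Every separated $T$ belongs to $\mathcal S$. Otherwise, fix one such $B$ for each $y\in T$, and add to $T$ any $s-1$ points of $X$ other than the centres of these sets. The resulting $d$-set $E$ has $E\cap Y=T\notin\mathcal S$, so it is closed. Admissibility forces $Z\supseteq T$, which is impossible since $|Z|=s-1$.

Now suppose that $|Y|\ge6s^2$. For each $y\in Y$ fix $B_y\in\mathcal S$ containing $y$. The graph on $Y$ joining each $y$ to the points of $B_y-y$ has average degree at most $2s-2$. By Turán's theorem it has an independent set $I$ with $|I|\ge|Y|/(2s-1)\ge3s$. We apply the previous paragraph three times.

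1. Every $s$-subset of $I$ is separated by the sets $B_y$. So $\binom Is\subseteq\mathcal S$.
2. Let $v\in Y$ and $J\in\binom{I\setminus B_v}{s-1}$. Then $J+v$ is separated: use $B_v$ for $v$, and suitable $s$-subsets of $I$ for the points of $J$. So $J+v\in\mathcal S$.
3. Let $T\in\binom Ys$. For each $v\in T$, choose $J\in\binom{I\setminus(B_v\cup T)}{s-1}$. Then $J+v\in\mathcal S$ meets $T$ exactly in $v$. So $T$ is separated, and $T\in\mathcal S$.

Thus $\mathcal S=\binom Ys$. Since $s\ge2$, any two sets of $\mathcal S$ are both met by some set of $\mathcal S$, so $c$ is constant. ∎

## 4. Proof of Theorem 3

We lift two overlapping $d$-uniform families using two extra points. This device underlies the constructions of Ahlswede and Khachatrian [1] and of Mubayi and Zhao [5], and it also appears in [3, 6, 8]. We start from a threshold partition as in [3]. The new step is to create an overlap of product form on its boundary layer.

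Put $\ell=d-s\ge1$. For $p\ge\ell+1$, call $\mathcal P\subseteq\binom Xp$ *$\ell$-thin* if every $P\in\binom Xp$, whether or not it belongs to $\mathcal P$, has a subset $P^*$ of size $p-\ell$ such that
$$P\cap P'\ne P^*\qquad\text{for all }P'\in\mathcal P.$$

**Lemma 8.** Let $[n]=\{a,b\}\sqcup X\sqcup Y$, and let $p+q=d$ with $p,q\ge\ell+1$. If $\mathcal P\subseteq\binom Xp$ and $\mathcal Q\subseteq\binom Yq$ are $\ell$-thin, then
$$W_{d,s}(n)\ge\binom{n-1}{d}+|\mathcal P||\mathcal Q|.$$

*Proof.* For a $d$-set $G\subseteq X\cup Y$, write $G_X=G\cap X$ and $G_Y=G\cap Y$. Note that $|G_X|=p$ if and only if $|G_Y|=q$. Define two families of such $d$-sets:
$$\begin{aligned}
\mathcal G_a&=\{G:|G_X|>p\}\ \cup\ \{G:|G_X|=p\text{ and }(G_X\in\mathcal P\text{ or }G_Y\notin\mathcal Q)\},\\
\mathcal G_b&=\{G:|G_Y|>q\}\ \cup\ \{G:|G_Y|=q\text{ and }G_Y\in\mathcal Q\}.
\end{aligned}$$
Their union is $\binom{X\cup Y}{d}$, and their intersection is $\{P\cup Q:P\in\mathcal P,\ Q\in\mathcal Q\}$. Let
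$$\mathcal F=\{G+a:G\in\mathcal G_a\}\cup\{G+b:G\in\mathcal G_b\}\cup\left\{H+a+b:H\in\binom{X\cup Y}{d-1}\right\}.$$
Then
$$|\mathcal F|=\binom{n-2}{d}+|\mathcal P||\mathcal Q|+\binom{n-2}{d-1}=\binom{n-1}{d}+|\mathcal P||\mathcal Q|.$$

Every member meets $\{a,b\}$. So any $s$-subset of $H$ is a witness for $H+a+b$, and one exists because $s\le d-1$.

For $G+a$ it suffices to find an $s$-set $B\subseteq G$ with $G\cap G'\ne B$ for all $G'\in\mathcal G_b$, because every member not of the form $G'+b$ contains $a$. The same applies to $G+b$, with $\mathcal G_a$ in place of $\mathcal G_b$. Note that $s=p+q-\ell\ge\max(p,q)+1$. There are four cases.

1. *$G\in\mathcal G_a$ and $|G_X|>p$.* Choose $B$ with at least $p+1$ points in $X$. No set of $\mathcal G_b$ contains $B$.

2. *$G\in\mathcal G_b$ and $|G_Y|>q$.* Choose $B$ with at least $q+1$ points in $Y$. No set of $\mathcal G_a$ contains $B$.

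3. *$G\in\mathcal G_a$ and $|G_X|=p$.* Take $B=G_X\cup(G_Y)^*$, which has size $s$. Suppose that $G'\in\mathcal G_b$ and $G\cap G'=B$. Then $|G'_X|\ge p$, so the definition of $\mathcal G_b$ forces $G'_Y\in\mathcal Q$. But $G_Y\cap G'_Y=(G_Y)^*$, contrary to the choice of $(G_Y)^*$.

4. *$G\in\mathcal G_b$ and $|G_Y|=q$.* Here $G_Y\in\mathcal Q$. Take $B=(G_X)^*\cup G_Y$, which has size $s$. Suppose that $G'\in\mathcal G_a$ and $G\cap G'=B$. Since $|G'_Y|\le q$, we have $G'_Y=G_Y\in\mathcal Q$. The definition of $\mathcal G_a$ then forces $G'_X\in\mathcal P$. But $G_X\cap G'_X=(G_X)^*$, contrary to the choice of $(G_X)^*$.

So $\mathcal F$ is an $s$-witness family. ∎

**Lemma 9.** The following families $\mathcal P\subseteq\binom Xp$ are $\ell$-thin.

(i) For $p\ge\ell+2$ and $X=\{x\}\sqcup X_1\sqcup\dots\sqcup X_{p-1}$, the family of all sets consisting of $x$ and one point of each $X_i$.

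(ii) For $p=\ell+1$ and $Z\subseteq X$ with $|Z|=2\ell$, the family $\binom{Z}{\ell+1}$.

*Proof.* Let $P\in\binom Xp$.

(i) If $x\in P$, let $P^*$ be any $(p-\ell)$-subset of $P-x$. This works because every member of $\mathcal P$ contains $x$. If $x\notin P$, then two points of $P$ lie in the same $X_i$. Since $p-\ell\ge2$, we can choose $P^*$ to contain both, and then no member of $\mathcal P$ contains $P^*$.

(ii) Here $P^*$ must be a singleton. If $P\not\subseteq Z$, take a point of $P\setminus Z$. If $P\subseteq Z$, then $P$ meets every member of $\mathcal P$ in at least two points, so any point of $P$ will do. ∎

*Proof of Theorem 3.* We apply Lemma 8 in each case.

If $2s\ge d+4$, then $d\ge2\ell+4$, so we can write $d=p+q$ with $p,q\ge\ell+2$. Use Lemma 9(i) for both $\mathcal P$ and $\mathcal Q$. Apart from $a$, $b$ and the two distinguished points, there are $n-4$ points. Divide them as equally as possible among the $(p-1)+(q-1)=d-2$ parts. Then
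$$|\mathcal P||\mathcal Q|\ge\left\lfloor\frac{n-4}{d-2}\right\rfloor^{d-2}.$$

If $2s=d+3$, then $d=2\ell+3$ and $s=\ell+3$. Take $p=\ell+2$, $q=\ell+1$ and $|Y|=2\ell=d-3$. Lemma 9(ii) gives $\mathcal Q$ with $|\mathcal Q|=\binom{d-3}{s-2}$. The set $X$ has $n-d+1$ points and $p-1=s-2$, so Lemma 9(i) gives $\mathcal P$ with
$$|\mathcal P|\ge\left\lfloor\frac{n-d}{s-2}\right\rfloor^{s-2}.$$

If $2s=d+2$, then $d=2\ell+2$ and $s=\ell+2$. Take $p=q=\ell+1$ and $|X|,|Y|\ge d-2$. Lemma 9(ii) gives $|\mathcal P|=|\mathcal Q|=\binom{d-2}{s-1}$. ∎

## 5. Open problems

For $d\ge4$ and $s=\lceil d/2\rceil+1$, the excess lies between the bound of Theorem 3 and $O(n^{d-2})$. Is it bounded when $2s=d+2$, and of order $n^{s-2}$ when $2s=d+3$?

Theorem 1 requires $n$ to be large. Does $W_{d,s}(n)=\binom{n-1}{d}$ hold for every $n\ge2d+2$ when $2s\le d+1$?

## References

[1] R. Ahlswede and L. H. Khachatrian, Counterexample to the Frankl–Pach conjecture for uniform, dense families, *Combinatorica* 17 (1997), 299–301.

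[2] T.-W. Chao, Zixiang Xu, C. H. Yip and S. Zhang, Uniform set systems with small VC-dimension, *Int. Math. Res. Not. IMRN* (2025), no. 17, rnaf269.

[3] T.-W. Chao, Zixuan Xu and D. Zakharov, Uniform set systems with uniform witnesses, arXiv:2602.17459.

[4] P. Erdős, C. Ko and R. Rado, Intersection theorems for systems of finite sets, *Quart. J. Math. Oxford Ser. (2)* 12 (1961), 313–320.

[5] D. Mubayi and Y. Zhao, On the VC-dimension of uniform hypergraphs, *J. Algebraic Combin.* 25 (2007), 101–110.

[6] Zixiang Xu, A disproof of the uniform witness conjecture, arXiv:2606.24776.

[7] T. Yang and X. Yu, Maximum size of a uniform family with bounded VC-dimension, arXiv:2508.14334.

[8] X. Zhao and G. Ge, Recursive lower bounds for uniform set systems of bounded VC-dimension, arXiv:2606.22064.
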